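# Adaptive Distance Estimation Without Sketches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherapanamjeri and Nelson showed that, for $0<p\le 2$, the $\ell_p$ distances from an adaptively chosen query to $n$ stored points in $\mathbb R^d$ can be $(1\pm\varepsilon)$-approximated in time $\tilde O((n+d)/\varepsilon^2)$. Their proof shows that a family of random sketches is accurate on all of $\mathbb R^d$ at once. We give a short, elementary proof that needs no such statement. Our data structure consists of the points and some of their pairwise distances. It contains no randomness, so an adaptive adversary has nothing to learn. The analysis is one variance calculation and a count of the records in a random permutation. The resulting bounds are also better than the original ones.

## 1. Known results and what is new

In *approximate distance estimation* (ADE) we preprocess points $x_1,\dots,x_n\in\mathbb R^d$. Given a query $q\in\mathbb R^d$, we must output numbers $\tilde d_i$ with

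$$(1-\varepsilon)\|q-x_i\|_p\le \tilde d_i\le(1+\varepsilon)\|q-x_i\|_p\qquad\text{for all } i.$$

A data structure is *adaptive* if each query succeeds with probability at least $1-\delta$, even when it is chosen after seeing the answers to any number of earlier queries.

We assume $0<\varepsilon<1$ and, without loss of generality, $0<\delta\le 1/2$. As in [CN20], we count stored numbers and operations on real numbers. Taking a power or drawing a uniform random index costs one operation. The notation $\tilde O$ hides powers of $\log(nd/\varepsilon)$.

### Known results

**Theorem (Cherapanamjeri and Nelson [CN20, Theorems 4.1 and B.1]).** *For fixed $0<p<2$ there is an adaptive ADE data structure with*

- *space $\tilde O(\varepsilon^{-2}(n+d)(d+\log\frac1\delta))$,*
- *preprocessing time $\tilde O(\varepsilon^{-2}nd(d+\log\frac1\delta))$,*
- *query time $\tilde O(\varepsilon^{-2}(n+d)\log\frac1\delta)$.*

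*For $p=2$, the first two bounds hold with $O$ in place of $\tilde O$, and the query time is $O(\varepsilon^{-2}(n+d)\log\frac n\delta)$.*

Their proof stores about $d$ random sketches and shows that every vector in $\mathbb R^d$ has its length preserved by most of them. For $p<2$ it uses $p$-stable distributions and their tail asymptotics, Indyk's median estimator [Ind06], a matrix norm bound, and a volumetric net. For $p=2$ a separate proof uses symmetrization, Ledoux–Talagrand contraction, concentration of covariance matrices, and bounded differences.

For $p=2$, the same authors later reduced the preprocessing time to $\tilde O(\varepsilon^{-2}nd\log\frac1\delta)$, through a harder uniform convergence theorem for randomized Hadamard transforms [CN22]. An approach through differential privacy [CSW+23] saves space, but supports only a bounded number of queries. I know of no earlier proof of the theorem above that avoids uniform convergence.

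### What is new

**Theorem 1.** *For every $0<p\le2$ there is an adaptive ADE data structure with*

- *space $O(nd)$,*
- *deterministic preprocessing in time $O(nd\min(n,d))$,*
- *worst-case query time $O\big((d+\frac{n}{p^2\varepsilon^2})\log\frac n\delta\big)$.*

*The implied constants are absolute.*

Each bound is at least as good as the corresponding one above. So Theorem 1 contains both theorems of [CN20], including the sharp Euclidean form.

Section 2 is the whole proof. It uses no sketches, stable distributions, nets, or uniform convergence. Its only probabilistic tools are the union bound and the inequalities of Markov and Chebyshev. Section 3, which is not needed for Theorem 1, gives two short extensions: nearly linear preprocessing, and $p>2$.

**The idea.** Suppose we know the exact distance from $q$ to a data point $c$, the *pivot*, and the exact distance from $c$ to another data point $x$. By sampling coordinates where $q$ and $c$ differ, we can correct the second distance into an estimate of the distance from $q$ to $x$. This estimate is good unless $x$ is much closer to $q$ than $c$ is. In that case we make $x$ the pivot. If the points come in random order, this rarely happens.

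**Credit for the ingredients.** Importance sampling of coordinates is a standard way to estimate inner products [CHW12]. Herold et al. [HNS+25] use it to decide which of two data points is nearer to a query. Estimating differences of $p$-th powers is a theme of robust streaming [WZ21, LSW+25]. Indyk and Wagner [IW18] estimate distances by first locating a near neighbor. Searching with a distance table and a moving pivot goes back to [Vid86, Orc91]. Using a random order to limit the number of expensive evaluations is the idea behind Chan's optimization technique [Cha99]. The median of means is classical; see [AMS99]. What is new is the combination, which removes all stored randomness from ADE.

## 2. Proof of Theorem 1

Write $F(x,y)=\sum_j|x_j-y_j|^p$, where $j$ ranges over coordinates, and set

$$\eta=\frac{p\varepsilon}{16}\le\frac18,\qquad L=\Big\lceil\log_2\frac{3n}{\delta}\Big\rceil .$$

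### 2.1 Estimating from a pivot

**Lemma 2.** *Let $q,c\in\mathbb R^d$ and $R=F(q,c)$. After a setup that takes time $O(d)$ and depends only on $q$ and $c$, we can do the following. Given access to $x\in\mathbb R^d$ and the number $F(c,x)$, compute in time $O(L/\eta^2)$ an estimate $\hat D$ of $D=F(q,x)$ such that, with probability at least $1-2^{-L}$,*

$$|\hat D-D|\le\eta\max(D,R).\tag{1}$$

*Proof.* If $R=0$, return $F(c,x)$. Otherwise put

$$w_j=|q_j-c_j|^{p/2},\qquad a_j=|q_j-x_j|^{p/2},\qquad b_j=|c_j-x_j|^{p/2}.$$

Since $p/2\le1$, the function $|t|^{p/2}$ is subadditive. Hence $|a_j-b_j|\le w_j$, and so

$$|a_j^2-b_j^2|\le w_j(2a_j+w_j).\tag{2}$$

The setup builds an array containing $\lceil d\,w_j^2/R\rceil$ copies of each index $j$. Its length is at most $2d$. So a uniformly random entry $J$ equals $j$ with a known probability $\pi_j\ge w_j^2/(2R)$. In constant time we can draw

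$$Y=F(c,x)+\frac{a_J^2-b_J^2}{\pi_J}.$$

If $\pi_j=0$ then $w_j=0$, so $a_j=b_j$. Therefore $\mathbb E Y=\sum_j b_j^2+\sum_j(a_j^2-b_j^2)=D$. By (2),

$$\operatorname{Var}Y\le\sum_{j:\,\pi_j>0}\frac{(a_j^2-b_j^2)^2}{\pi_j}\le 2R\sum_j(2a_j+w_j)^2\le 2R(8D+2R)\le20\max(D,R)^2 .$$

By Chebyshev's inequality, the mean of $\lceil160/\eta^2\rceil$ independent copies of $Y$ violates (1) with probability at most $1/8$. Let $\hat D$ be the median of $2L-1$ independent such means. It violates (1) only if some $L$ of the means do. This has probability at most $\binom{2L-1}{L}8^{-L}\le2^{-L}$. ∎

### 2.2 The data structure

**Preprocessing.** Split the points arbitrarily into $\lceil n/d\rceil$ blocks of at most $d$ points each. Store the points, and store $F(x,y)$ for every pair $x,y$ in the same block.

**Query $q$.** Using fresh randomness, scan each block in a uniformly random order. To *make $x$ the pivot* means: set $c=x$, compute $R=F(q,c)$ exactly, output $R^{1/p}$ for $x$, and run the setup of Lemma 2.

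1. Make the first point of the block the pivot.
2. For each later point $x$, look up $F(c,x)$ and compute $\hat D$ by Lemma 2. If $\hat D\ge 3R/8$, *accept* $x$ and output $\hat D^{1/p}$ for it. Otherwise make $x$ the pivot.

Abort if some block needs more than $2L$ pivots.

**Cost.** There are at most $n\min(n,d)$ stored distances, and each takes time $O(d)$ to compute. This gives the space and preprocessing bounds. A query spends $\lceil n/d\rceil\cdot2L\cdot O(d)=O((n+d)L)$ time on pivots and $O(nL/\eta^2)$ time on everything else. This gives the query bound.

### 2.3 Correctness

The stored data are deterministic and never change. Conditioned on the entire past, the current query is a fixed vector and the coins used to answer it are fresh. So it suffices to analyze one fixed $q$. Below, "distance" means $F(q,\cdot)$.

Call a point a *record* if its distance is strictly smaller than that of every earlier point in its block. The first point of a block is a record.

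**Two likely events.** The number $Z$ of records in a block of $m$ points satisfies $\mathbb E\,2^Z\le m+1$. This is clear for $m=1$. For $m>1$, the last point is a record with probability at most $1/m$. Given which point is last, the others are in uniformly random order. By induction, $\mathbb E\,2^Z\le(1+1/m)\,m=m+1$.

Markov's inequality now gives $\Pr[Z>L]\le 2m\cdot2^{-L}$. Also, Lemma 2 is called at most $n$ times, each time with fresh coins. So with probability at least $1-3n2^{-L}\ge1-\delta$,

> every block has at most $L$ records, and every estimate satisfies (1).

Assume this from now on. Consider step 2 for a point at distance $D$. If $D<R/4$, then (1) gives $\hat D<R/4+R/8=3R/8$. If $D\ge R/2$, then (1) gives $\hat D\ge D-2D/8\ge3R/8$. Thus

$$\text{an accepted point has } D\ge R/4,\qquad\text{and a new pivot has } D<R/2.\tag{3}$$

**The outputs are accurate.** The outputs for pivots are exact. For an accepted point, (1) and (3) give $|\hat D-D|\le4\eta D=\frac{p\varepsilon}4D$. This is enough, because

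$$\Big(1+\frac{p\varepsilon}4\Big)^{1/p}\le e^{\varepsilon/4}\le1+\varepsilon,\qquad\Big(1-\frac{p\varepsilon}4\Big)^{1/p}\ge\Big(1-\frac{p\varepsilon}4\Big)^{4/p}\ge1-\varepsilon .$$

**The query does not abort.** While a block is scanned, let $\mu$ be the least distance among its points processed so far. By (3), $R$ never increases, and every processed point has distance at least $R/4$. Hence $\mu\le R\le4\mu$ after every step.

From one record up to, but not including, the next, $\mu$ is constant. Each new pivot more than halves $R$, so at most two pivots are chosen in such a stretch. A block has at most $L$ stretches, and so at most $2L$ pivots.

This proves Theorem 1. ∎

## 3. Two extensions

In this section $p$ is fixed, and constants may depend on it. Write $M=\max(D,R)$.

### Nearly linear preprocessing

Cherapanamjeri and Nelson asked whether nearly linear preprocessing is possible [CN20, Section 6], and answered this for $p=2$ in [CN22]. Our algorithm needs stored distances only between data points, and the choice of queries has no effect on these. An ordinary non-adaptive sketch therefore answers the question for all $0<p\le2$.

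**Proposition 3.** *For $0<p\le2$ there is an adaptive ADE data structure with space $O(nd)$, randomized preprocessing time $O(\varepsilon^{-2}nd\log\frac n\delta)$, and query time $O((d+\varepsilon^{-2}n)\log\frac n\delta)$.*

*Proof.* We use Indyk's theorem [Ind06] in the following form. Let $\gamma,\beta\in(0,1/2)$. For a suitable $k=O(\gamma^{-2}\log\frac1\beta)$, let $\Pi$ be a $k\times d$ matrix of independent standard $p$-stable variables. There is a constant $C_p$ such that, for each fixed $v$, the number $C_p(\operatorname{median}_i|(\Pi v)_i|)^p$ lies in $(1\pm\gamma)\|v\|_p^p$ with probability at least $1-\beta$.

Take $\gamma=\eta/8$ and $\beta=\delta/(2n^2)$. If $k\ge d$, exact computation of all distances already meets the bounds. Otherwise store the points and the vectors $\Pi x_i$, and discard $\Pi$. With probability at least $1-\delta/2$, these vectors give every $F(x_i,x_{i'})$ within a factor $1\pm\eta/8$, in time $O(k)$ per pair. This event does not involve the queries. Fix any $\Pi$ for which it holds.

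Run the query algorithm with a single block of $n$ points and with $\delta/2$ in place of $\delta$. Call Lemma 2 with $\eta/2$ in place of $\eta$ and with the approximate value of $F(c,x)$. Since

$$F(c,x)=\sum_jb_j^2\le\sum_j(a_j+w_j)^2\le4M,$$

the approximation shifts $\hat D$ by at most $\eta M/2$. So (1) still holds with probability at least $1-2^{-L}$, and Section 2.3 applies to every $q$. There are at most $2L$ pivots, so the query time is $O(dL+nL/\eta^2+nk)$. ∎

### The case $p>2$

For $p>2$ and constant $\varepsilon$ and $\delta$, the sketch-based oracle of Deng et al. [DSWZ22] has query time $\tilde O(d+nd^{1-2/p})$. Our data structure avoids the factor $d^{1-2/p}$.

**Proposition 4.** *For $2<p<\infty$ there is an adaptive ADE data structure with the space and deterministic preprocessing bounds of Theorem 1 and query time $O((d+\varepsilon^{-p}n)\log\frac n\delta)$.*

*Proof.* Take $\eta=\varepsilon/8$ and use the same unbiased estimator $Y$. Put $h_j=|q_j-c_j|$, $u_j=|q_j-x_j|$ and $s=p/(p-1)\in(1,2)$. In place of (2), the mean value theorem gives

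$$|a_j^2-b_j^2|\le p\,h_j(u_j+h_j)^{p-1}.$$

Since $\pi_j\ge h_j^p/(2R)$ and $p(s-1)=s$,

$$\mathbb E\,|Y-F(c,x)|^s=\sum_{j:\,\pi_j>0}\frac{|a_j^2-b_j^2|^s}{\pi_j^{s-1}}\le p^s(2R)^{s-1}\sum_j(u_j+h_j)^p=O(M^s).$$

Hence also $\mathbb E|Y-D|^s=O(M^s)$.

The von Bahr–Esseen inequality [vBE65] states that $\mathbb E|\sum_i\xi_i|^s\le2\sum_i\mathbb E|\xi_i|^s$ for independent mean-zero variables $\xi_i$ and $1\le s\le2$. So the mean of $k$ independent copies of $Y$ has $s$-th absolute central moment $O(k^{1-s}M^s)$. By Markov's inequality, it violates (1) with probability at most $1/8$ for some $k=O(\eta^{-s/(s-1)})=O(\eta^{-p})$.

Thus Lemma 2 holds with time $O(L\eta^{-p})$, and the rest of the argument is unchanged. Accepted estimates have relative error at most $4\eta=\varepsilon/2$, and taking $p$-th roots does not increase it. ∎
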